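\documentclass[10pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheoremstyle{again}{}{}{\itshape}{}{\bfseries}{.}{.5em}{\thmnote{#3}}
\theoremstyle{again}
\newtheorem*{restated}{Theorem}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathfrak{K}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\rwt}{rwt}
\DeclareMathOperator{\comp}{Comp}
\newcommand{\cell}[2]{\draw (#2-1,#1-1) rectangle (#2,#1); \node at (#2-0.5,#1-0.5) {$\times$};}

\title{Key-positive Kohnert polynomials and southwest diagrams}
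\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Assaf and Searles conjectured that the \textbf{southwest} condition characterizes the diagrams whose Kohnert polynomials are nonnegative sums of key polynomials, and Assaf proved that the condition is sufficient. We settle the question of necessity. A diagram with empty first row has a key-positive Kohnert polynomial if and only if it is southwest. This is best possible, since a single cell in the first row already allows counterexamples. The proof adapts the labeling method of Bingham et al.\ for northeast diagrams to one distinguished cell of an arbitrary diagram. As an application, we find all diagrams with empty first row that generate a given Schubert polynomial or key polynomial.
\end{abstract}

\maketitle

\section{Introduction}

Assaf and Searles \cite{AS22} attached a polynomial to every finite set of cells in the plane, using a rule that Kohnert \cite{K91} had found for the type-A Demazure characters, or \emph{key polynomials}. Left-justified diagrams give back the key polynomials, and Rothe diagrams give the Schubert polynomials \cite{W99,A22}. Schubert polynomials are nonnegative sums of key polynomials \cite{LS90,RS95}. So is the character of any Demazure crystal, and of any module filtered by Demazure modules. Which Kohnert polynomials have such an expansion is therefore a basic question about the reach of Kohnert's rule in representation theory.

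We begin with the definitions. A \textbf{diagram} $D$ is a finite set of \textbf{cells} $(r,c)$, where the row $r\geq 1$ is counted upward and the column $c\geq 1$ is counted rightward. A \textbf{Kohnert move} takes the rightmost cell of some row to the highest empty position beneath it in its column, provided there is one. The move is \textbf{elementary} if the cell drops by one row. We write $\PP(D)$ for the set of diagrams reachable from $D$ by zero or more Kohnert moves. Let $\comp_n=\Z_{\geq0}^n$. If $D$ lies in rows $1,\dots,n$, its \textbf{row weight} $\rwt(D)\in\comp_n$ lists the numbers of cells in these rows.

\begin{definition}[{\cite[Definition 2.2]{AS22}}]
The \textbf{Kohnert polynomial} of $D$ is $\K_D=\sum_{T\in\PP(D)}x^{\rwt(T)}$.
\end{definition}

The \textbf{key polynomial} $\kappa_b$ is the Kohnert polynomial of the left-justified diagram of row weight $b$. The $\kappa_b$ with $b\in\comp_n$ form a basis of $\Z[x_1,\dots,x_n]$, and a polynomial is \textbf{key-positive} if its coefficients in this basis are nonnegative.

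\begin{definition}
A diagram $D$ is \textbf{southwest} if $(r_1,c_1)\in D$ whenever $(r_2,c_1),(r_1,c_2)\in D$ with $r_1<r_2$ and $c_1<c_2$. It is \textbf{northeast} if the same hypothesis always gives $(r_2,c_2)\in D$.
\end{definition}

In the introduction of \cite{AS22}, Assaf and Searles conjecture that the southwest condition ``characterizes those diagrams for which the corresponding Kohnert polynomial expands non-negatively as a sum of Demazure characters.'' Sufficiency, which is the half they state as a formal conjecture, was proved by Assaf \cite{A21} by constructing a Demazure crystal on $\PP(D)$. Armon, Assaf, Bowling, and Ehrhard \cite{AABE23} then showed that for southwest $D$, the polynomial $\K_D$ is the character of the flagged Schur module of $D$.

Both papers contain evidence for necessity. Assaf notes that, outside a few isolated cases, her crystal operators preserve $\PP(D)$ only when $D$ is southwest. Armon, Assaf, Bowling, and Ehrhard prove that if $D$ belongs to the class of $\%$-avoiding diagrams but is not southwest, then $\K_D$ differs from the character of its flagged Schur module. Each of these statements excludes one particular explanation for key-positivity, and neither excludes key-positivity itself. To our knowledge, necessity has remained open.

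We show that the conjectured characterization is correct for every diagram that does not touch the first row.

\begin{theorem}\label{thm:main}
Let $D$ be a diagram whose first row is empty. Then $\K_D$ is key-positive if and only if $D$ is southwest.
\end{theorem}

Equivalently, an arbitrary diagram is southwest if and only if its translate by one row upward has a key-positive Kohnert polynomial. The obstruction need not be visible in the stable limit. For instance, the left diagram of Figure~\ref{fig:examples} has Kohnert polynomial $\kappa_{011}+\kappa_{020}-\kappa_{110}$, although the polynomials of its upward translates converge to the Schur function $s_{(2)}$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.5]
\cell{3}{1}\cell{2}{2}
\draw (0,3.5)--(0,0)--(2.5,0);
\end{tikzpicture}\hspace{1.5cm}
\begin{tikzpicture}[scale=0.5]
\cell{3}{1}\cell{2}{2}\cell{3}{2}
\draw (0,3.5)--(0,0)--(2.5,0);
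\end{tikzpicture}\hspace{1.5cm}
\begin{tikzpicture}[scale=0.5]
\cell{1}{1}\cell{2}{2}\cell{3}{3}\cell{2}{4}
\draw (0,3.5)--(0,0)--(4.5,0);
\end{tikzpicture}
\caption{Three diagrams that are not southwest. Only the one on the right has a key-positive Kohnert polynomial.}\label{fig:examples}
\end{figure}

For unrestricted diagrams we obtain the following necessary condition.

\begin{theorem}\label{thm:above}
If $\K_D$ is key-positive and row $p$ of $D$ is empty, then the cells of $D$ above row $p$ form a southwest diagram.
\end{theorem}

The empty row cannot be dispensed with. Without it the conjectured characterization is false, and it cannot be repaired by forbidding other subdiagrams.

\begin{theorem}\label{thm:sharp}
The following hold.
\begin{itemize}
\item[(a)] There is a diagram $D$ with exactly one cell in its first row such that $\K_D$ is key-positive but is not the Kohnert polynomial of any southwest diagram.
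\item[(b)] Every diagram can be extended, by adjoining columns on its left, to a diagram whose Kohnert polynomial is key-positive.
\end{itemize}
\end{theorem}

We do not classify the key-positive diagrams that meet the first row. Assaf and Searles also ask when two diagrams have the same Kohnert polynomial \cite[Section 2.1]{AS22}. For diagrams with empty first row, our last theorem answers this whenever the polynomial is key-positive.

\begin{theorem}\label{thm:equal}
Let $D$ have empty first row, and let $E$ be southwest. Then $\K_D=\K_E$ if and only if $D$ is southwest and $D$ and $E$ have the same multiset of nonempty columns.
\end{theorem}

Our starting point is the work of Bingham, Castellano, Hadaway, Hodges, Ma, Moon, and Salois \cite{BCHHMMS26} on Kohnert posets of northeast diagrams. They label cells by their initial rows and show that a cell never passes below a cell to its right with a weakly smaller label. They also show that elementary moves suffice, and that larger labels can always be moved later. These statements fail for general diagrams. However, they remain true for the leftmost cell of the top row, for as long as it stays above the initial positions of the other cells in its column. This lets us reduce to a diagram that is one cell away from being southwest, and then compute enough of its Kohnert polynomial to locate a negative key coefficient.

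Section~\ref{sec:diagrams} develops this local form of the labeling method. Section~\ref{sec:polys} proves a norm inequality for the Kohnert polynomials of southwest diagrams. We combine the two in Section~\ref{sec:main} to prove Theorems~\ref{thm:main} and~\ref{thm:above}. Theorem~\ref{thm:sharp} is proved in Section~\ref{sec:sharp}, and Section~\ref{sec:apps} contains Theorem~\ref{thm:equal} and further applications.

\section{Tools for diagrams}\label{sec:diagrams}

This section compares the Kohnert polynomial of a diagram with that of the diagram obtained by deleting one cell. We first fix notation and collect the published results that we use.

\subsection{Key polynomials and southwest diagrams}

Let $R_n=\Z[x_1,\dots,x_n]$, and let $\eps_1,\dots,\eps_n$ be the standard basis of $\Z^n$. We write $h_q[i,j]$ for the complete homogeneous symmetric polynomial of degree $q$ in $x_i,\dots,x_j$. The transposition $s_i$ exchanges the variables $x_i$ and $x_{i+1}$, the $i$th and $(i+1)$st entries of a vector, or rows $i$ and $i+1$ of a diagram. The \textbf{Demazure operator}
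\[
\pi_if=\frac{x_if-x_{i+1}s_if}{x_i-x_{i+1}}
\]
commutes with multiplication by $s_i$-invariant polynomials, and it satisfies
\begin{equation}\label{eq:pih}
\pi_i\,h_q[1,i]=h_q[1,i+1].
\end{equation}
We have $\kappa_b=x^b$ when $b$ is weakly decreasing, and in general \cite{K91,RS95}
\begin{equation}\label{eq:pikey}
\pi_i\kappa_b=\begin{cases}\kappa_{s_ib}&\text{if }b_i>b_{i+1},\\ \kappa_b&\text{if }b_i\leq b_{i+1}.\end{cases}
\end{equation}

For $a,d\in\Z^n$ with the same sum, $d$ \textbf{dominates} $a$ if $d_1+\dots+d_i\geq a_1+\dots+a_i$ for all $i$. Since cells only move down, $\K_D$ is $x^{\rwt(D)}$ plus monomials whose exponents strictly dominate $\rwt(D)$. Hence the transition between keys and monomials is unitriangular for dominance. Writing $[\kappa_b]f$ for the coefficient of $\kappa_b$ in $f$, we get
\begin{equation}\label{eq:tri}
[\kappa_{\rwt(D)}]\K_D=1,\qquad\text{and}\qquad [\kappa_b]x^d=0\ \text{ unless $b$ dominates $d$.}
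\end{equation}

\begin{theorem}\label{thm:known}
Let $E$ be a southwest diagram.
\begin{itemize}
\item[(i)] \textup{\cite{A21}} The polynomial $\K_E$ is key-positive.
\item[(ii)] \textup{\cite{AABE23}} The polynomial $\K_E$ is the character of the flagged Schur module of $E$, and it satisfies Magyar's recurrence \textup{\cite{M98}}. In particular, if row $i$ of $E$ is empty and row $i+1$ is not, then $\K_E=\pi_i\K_{s_iE}$.
\end{itemize}
\end{theorem}

In part (ii), the diagram $s_iE$ is again southwest, because the order of the nonempty rows is unchanged. Southwest diagrams are called northwest in \cite{AABE23}, where rows are counted downward.

\subsection{Labelings and the last cell}

Following \cite[Section 2]{BCHHMMS26}, the \textbf{standard labeling} of $T\in\PP(D)$ gives the $j$th lowest cell in each column of $T$ the row index of the $j$th lowest cell in that column of $D$. A cell with label $i$ is an \textbf{$i$-cell}.

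\begin{definition}
The \textbf{last cell} of a nonempty diagram $D$ is the leftmost cell of its highest nonempty row. We write $D'$ for the diagram obtained by deleting it.
\end{definition}

The next lemma says that, within a certain range of rows, the last cell cannot overtake the cells to its right, and its moves can be made after all other moves.

\begin{lemma}\label{lem:last}
Let $(n,c)$ be the last cell of $D$. Let $s\leq n$ be such that no other cell of column $c$ of $D$ lies in a row $\geq s$.
\begin{itemize}
\item[(i)] For $s\leq t\leq n$, deleting $(t,c)$ is a bijection from $\{T\in\PP(D):(t,c)\in T\}$ to the set of diagrams in $\PP(D')$ having no cell $(i,j)$ with $i>t$ and $j>c$.
\item[(ii)] If $T\in\PP(D)$ has no cell $(t,c)$ with $t\geq s$, then $T$ has no cell $(i,j)$ with $i\geq s$ and $j\geq c$.
\end{itemize}
\end{lemma}

\begin{proof}
Follow a sequence of Kohnert moves starting from $D$. At each stage $T$, column $c$ has at most one cell in rows $\geq s$, and such a cell is the $n$-cell of the column. We claim that as long as this $n$-cell is at a position $(t,c)$ with $t\geq s$,
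\begin{equation}\label{eq:invariant}
T\setminus\{(t,c)\}\in\PP(D'),\quad\text{and $T$ has no cell $(i,j)$ with $i>t$ and $j>c$.}
\end{equation}
This is true for $T=D$. Consider the next move.

\textbf{Case 1:} The move is applied to a cell other than $(t,c)$. That cell is still rightmost in its row after $(t,c)$ is deleted. It does not lie above $(t,c)$ in column $c$, so the deletion does not change where it lands. Thus the same move is a Kohnert move on $T\setminus\{(t,c)\}$. The second half of \eqref{eq:invariant} persists because cells only move down.

\textbf{Case 2:} The move is applied to $(t,c)$. Then $(t,c)$ is rightmost in its row, so $T$ has no cell $(i,j)$ with $i\geq t$ and $j>c$. If $t>s$, the move is elementary and \eqref{eq:invariant} holds afterwards with $t-1$ in place of $t$. If $t=s$, then the region $i\geq s$, $j\geq c$ is empty after the move, and it stays empty.

This proves the claim and part (ii), and it shows that the map in (i) is well defined. The map is clearly injective.

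For surjectivity, let $U\in\PP(D')$ have no cell $(i,j)$ with $i>t$ and $j>c$. Take a sequence of moves from $D'$ to $U$, and apply it to $D$. The extra cell $(n,c)$ never has a cell above it or to its left in row $n$, so it does not affect any of these moves. We reach $U\cup\{(n,c)\}$. By the assumption on $U$, this cell can now be lowered to row $t$ by elementary moves.
\end{proof}

\subsection{Critical diagrams}

Key-positivity passes to two kinds of subdiagrams.

\begin{lemma}\label{lem:hereditary}
Suppose that $D$ is nonempty and $\K_D$ is key-positive.
\begin{itemize}
\item[(i)] The polynomial $\K_{D'}$ is key-positive.
\item[(ii)] The polynomial $\K_{D^-}$ is key-positive, where $D^-=\{(i-1,j):(i,j)\in D,\ i\geq2\}$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $n$ be the highest nonempty row of $D$, and write $\K_D=\sum_b m_b\kappa_b$ with $b\in\comp_n$ and $m_b\geq0$.

For (i), define $\theta f=(f-f|_{x_n=0})/x_n$. Let $E$ be any diagram whose highest nonempty row is $n$. By Lemma~\ref{lem:last} with $s=t=n$, the diagrams in $\PP(E)$ that meet row $n$ are exactly those obtained by adding the last cell of $E$ to a diagram in $\PP(E')$. Therefore $\theta\K_E=\K_{E'}$.

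Deleting a cell from the top row preserves the southwest condition, since the condition never requires a cell of the top row. Hence if $b_n>0$, then $\theta\kappa_b$ is the Kohnert polynomial of a southwest diagram, and it is key-positive by Theorem~\ref{thm:known}(i). If $b_n=0$, then $\theta\kappa_b=0$. So $\K_{D'}=\sum_bm_b\,\theta\kappa_b$ is key-positive.

For (ii), the Kohnert moves on a diagram $E$ that do not land in row $1$ correspond exactly to the Kohnert moves on $E^-$. Hence the part of $\K_E$ of lowest degree in $x_1$ is $x_1^{\rwt(E)_1}\K_{E^-}(x_2,x_3,\dots)$. Apply this to $D$ and to each $\kappa_b$. By \eqref{eq:tri}, every $b$ with $m_b\neq0$ has $b_1\geq\rwt(D)_1$. Thus $\K_{D^-}$ is the sum of $m_b\kappa_{(b_2,\dots,b_n)}$ over all $b$ with $b_1=\rwt(D)_1$.
\end{proof}

\begin{definition}
A diagram $D$ is \textbf{critical} if $D$ is not southwest but $D'$ is southwest.
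\end{definition}

\begin{lemma}\label{lem:pivot}
Let $D$ be critical with last cell $(n,c)$. Then some row below $n$ has a cell in a column $\geq c$, and the highest such row $r$ satisfies $(r,c)\notin D$.
\end{lemma}

\begin{proof}
Since $D'$ is southwest, a pair of cells violating the southwest condition in $D$ must have $(n,c)$ as its upper cell. So there is $(r_1,c_2)\in D$ with $r_1<n$, $c_2>c$, and $(r_1,c)\notin D$. Thus $r$ exists and $r\geq r_1$. If $(r,c)\in D$, then $r>r_1$, and the cells $(r,c)$ and $(r_1,c_2)$ violate the southwest condition in $D'$.
\end{proof}

We call $r$ the \textbf{pivot row} of $D$; see Figure~\ref{fig:critical}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.5]
\fill[gray!25] (1,3) rectangle (5,4);
\fill[gray!25] (1,2) rectangle (2,3);
\fill[gray!25] (0,4) rectangle (1,5);
\cell{2}{1}\cell{2}{2}
\cell{3}{1}\cell{3}{3}
\cell{4}{1}
\cell{5}{2}\cell{5}{3}\cell{5}{4}
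\draw (0,5.5)--(0,0)--(5,0);
\node at (-0.6,4.5) {$n$};
\node at (-0.6,2.5) {$r$};
\node at (1.5,-0.5) {$c$};
\end{tikzpicture}
\caption{A critical diagram with last cell $(n,c)$ and pivot row $r$. The shaded positions are necessarily empty.}\label{fig:critical}
\end{figure}

For $r<n$, the polynomial $h_q[r+1,n]$ is monic of degree $q$ in $x_n$. So these polynomials, for $q\geq0$, form a basis of $R_n$ over $R_{n-1}$. Define an $R_{n-1}$-linear map $\Psi_r:R_n\to R_n$ by
\begin{equation}\label{eq:psidef}
\Psi_r(1)=h_1[r+1,n]+x_r,\qquad \Psi_r(h_q[r+1,n])=h_{q+1}[r+1,n]\quad(q\geq1).
\end{equation}

\begin{proposition}\label{prop:approx}
Let $D$ be critical with highest nonempty row $n$, pivot row $r$, and row weight $a$. Then every monomial $x^d$ of $\K_D-\Psi_r(\K_{D'})$ satisfies
\begin{equation}\label{eq:deep}
d_1+\dots+d_{r-1}>a_1+\dots+a_{r-1}+a_n.
\end{equation}
\end{proposition}

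\begin{proof}
Put $k=a_n$, and let $c=c_1<\dots<c_k$ be the columns of the cells in row $n$. For $0\leq j\leq k$, let $D_j$ be $D$ with $(n,c_1),\dots,(n,c_j)$ deleted, so that $D_0=D$ and $D_1=D'$. Let $Z$ be the set of positions strictly above row $r$ and weakly to the right of column $c$. By the choice of $r$, the cells of $D$ in $Z$ are exactly the cells of row $n$. Set
\[
\mathcal{U}_j=\{U\in\PP(D_j):U\cap Z=\emptyset\},\qquad G_j=\sum_{U\in\mathcal{U}_j}x^{\rwt(U)}.
\]
No diagram in $\mathcal{U}_j$ meets row $n$, so $G_j\in R_{n-1}$.

We claim that $\PP(D_j)$ consists of the pairwise distinct diagrams
\begin{equation}\label{eq:decomp}
U\cup\{(t_{j+1},c_{j+1}),\dots,(t_q,c_q)\},\qquad j\leq q\leq k,\quad U\in\mathcal{U}_q,\quad n\geq t_{j+1}\geq\dots\geq t_q>r.
\end{equation}
We use downward induction on $j$. The claim holds for $j=k$, because $D_k$ does not meet $Z$. For $j<k$, apply Lemma~\ref{lem:last} to $D_j$ with $s=r+1$. By part (ii), the diagrams in $\PP(D_j)$ with no cell of column $c_{j+1}$ above row $r$ are those of $\mathcal{U}_j$. These are the terms with $q=j$. By part (i), the other diagrams arise by adding a cell $(t_{j+1},c_{j+1})$, with $r<t_{j+1}\leq n$, to a diagram of $\PP(D_{j+1})$ having no cell strictly above and strictly to the right of it. By induction, these are the terms with $q>j$.

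Taking $j=0$ and $j=1$ in \eqref{eq:decomp} gives
\[
\K_D=G_0+\sum_{q=1}^kG_q\,h_q[r+1,n],\qquad \K_{D'}=\sum_{q=1}^kG_q\,h_{q-1}[r+1,n].
\]
Hence $\K_D-\Psi_r(\K_{D'})=G_0-x_rG_1$.

Since $(r,c)\notin D$, Lemma~\ref{lem:last} also applies to $D$ with $s=r$. By part (i) with $t=r$, the diagrams of $\mathcal{U}_0$ that contain $(r,c)$ have generating polynomial $x_rG_1$. By part (ii), in every other $U\in\mathcal{U}_0$, all cells in columns $\geq c$ lie below row $r$. In these columns, $D$ has at least $k+1$ cells in rows $\geq r$, namely $k$ in row $n$ and at least one in row $r$. No column ever loses cells below row $r$. So $U$ has at least $k+1$ more cells below row $r$ than $D$ does, which is \eqref{eq:deep}.
\end{proof}

\section{Tools for polynomials}\label{sec:polys}

The map $\Psi_r$ is easiest to evaluate on a third basis of $R_n$. In this section we relate that basis to key polynomials and to southwest diagrams. We fix $n$, and we write $\langle\cdot,\cdot\rangle$ and $\norm{\cdot}$ for the Euclidean inner product and norm.

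\subsection{Complete flagged homogeneous polynomials}

For $d\in\comp_n$, let
\[
H_d=\prod_{i=1}^nh_{d_i}[1,i].
\]
These are the \textbf{complete flagged homogeneous polynomials} studied by Ehrhard \cite{E23}. They form a basis of $R_n$, since $H_d$ is $x^d$ plus monomials whose exponents strictly dominate $d$. We also put
\[
\Delta=\prod_{1\leq i<j\leq n}(1-x_i/x_j).
\]
The three lemmas of this subsection are known in substance, through the scalar product of Fu and Lascoux \cite{FL09} and the key expansion of $H_d$ in \cite{E23}. We give short proofs of the forms that we need.

\begin{lemma}\label{lem:coeff}
For $f\in R_n$ and $d\in\comp_n$, the coefficient of $H_d$ in $f$ equals the coefficient of $x^d$ in the Laurent polynomial $f\Delta$.
\end{lemma}

\begin{proof}
It suffices to take $f=H_b$. The factors of $H_b\Delta$ that involve $x_n$ have product $h_{b_n}[1,n]\prod_{i<n}(1-x_i/x_n)$. Since $d_n\geq0$, the coefficient of $x_n^{d_n}$ in this product is
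\[
\sum_{j\geq0}(-1)^j\,\mathrm{e}_j(x_1,\dots,x_{n-1})\,h_{b_n-d_n-j}[1,n-1],
\]
where $\mathrm{e}_j$ is the elementary symmetric polynomial. This sum is $1$ if $b_n=d_n$ and $0$ otherwise. Now induct on $n$.
\end{proof}

For $d\in\Z^n$, let $S_i(d)$ be the set of lattice points on the segment from $d$ to $s_id$, where the endpoints are included if $d_i\leq d_{i+1}$ and excluded if $d_i>d_{i+1}$.

\begin{lemma}\label{lem:segment}
Let $f\in R_n$ and $d\in\Z^n$. Then
\[
[x^d]\big((\pi_if)\Delta\big)=\pm\sum_{u\in S_i(d)}[x^u](f\Delta),
\]
with the plus sign if $d_i\leq d_{i+1}$ and the minus sign otherwise. Moreover, each $u\in S_i(d)$ satisfies:
\begin{itemize}
\item[(a)] $\norm{u}\leq\norm{d}$, with equality only if $d_i\leq d_{i+1}$ and $u\in\{d,s_id\}$,
\item[(b)] $\norm{u+\eps_t}\leq\norm{d+\eps_t}$ for $t\notin\{i,i+1\}$, and
\item[(c)] $\norm{u+\eps_i}\leq\norm{d+\eps_{i+1}}$.
\end{itemize}
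\end{lemma}

\begin{proof}
Let $\alpha=\eps_i-\eps_{i+1}$. Write $\Delta=(1-x^\alpha)\Delta_0$, and note that $\Delta_0$ is $s_i$-invariant. Put $g=f\Delta_0=\sum_u g_ux^u$. Then $[x^u](f\Delta)=g_u-g_{u-\alpha}$. Since $(1-x^\alpha)\pi_if=s_if-x^\alpha f$, we also have $(\pi_if)\Delta=s_ig-x^\alpha g$, in which $x^d$ has coefficient $g_{s_id}-g_{d-\alpha}$. The formula follows by telescoping.

Parts (a) and (b) hold because the squared norm is strictly convex and $s_i$-invariant. For (c), we have $d_i\leq u_i\leq d_{i+1}$ or $d_{i+1}<u_i<d_i$. In both cases $u_i+1$ lies weakly between $d_i$ and $d_{i+1}+1$. So $u+\eps_i$ is on the segment from $d+\eps_{i+1}$ to $s_i(d+\eps_{i+1})$, and convexity applies again.
\end{proof}

\begin{lemma}\label{lem:normtri}
For $b\in\comp_n$, the difference $H_b-\kappa_b$ is a linear combination of keys $\kappa_d$ with $\norm d>\norm b$.
\end{lemma}

\begin{proof}
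We first show that $\kappa_b\Delta$ is $x^b$ plus a combination of monomials $x^d$ with $\norm d>\norm b$. Suppose $b$ is weakly decreasing. Every monomial of $x^b\Delta-x^b$ is $x^{b+\beta}$, where $\beta$ is a nonempty sum of vectors $\eps_i-\eps_j$ with $i<j$. Then $\beta\neq0$ and $\langle b,\beta\rangle\geq0$, so $\norm{b+\beta}>\norm b$.

Next suppose the assertion holds for $b$, and that $b_i>b_{i+1}$. Let $x^d$ occur in $\kappa_{s_ib}\Delta=(\pi_i\kappa_b)\Delta$, with $\norm d\leq\norm b$. By Lemma~\ref{lem:segment}(a), the only $u\in S_i(d)$ that can contribute is $u=b$. Equality then holds in (a), which forces $d=s_ib$. For this $d$, the formula gives the coefficient $1$. So the assertion holds for $s_ib$, and hence for all compositions.

By Lemma~\ref{lem:coeff}, $\kappa_b-H_b$ is a combination of the $H_d$ with $\norm d>\norm b$. Inverting this unitriangular relation in each degree proves the lemma.
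\end{proof}

\subsection{Expansions for southwest diagrams}

We need two restrictions on the $H_d$ that occur in the Kohnert polynomial of a southwest diagram.

\begin{lemma}\label{lem:emptyrow}
Let $E$ be a southwest diagram in rows $1,\dots,n$. If $H_d$ occurs in $\K_E$, then $d_p=0$ for every empty row $p\leq n$ of $E$.
\end{lemma}

\begin{proof}
We induct on the sum of the row indices of the cells. If the nonempty rows of $E$ are $1,\dots,m$ for some $m\geq0$, then $\K_E\in R_m$, and $R_m$ is spanned by the $H_d$ with $d_p=0$ for all $p>m$.

Otherwise some row $i$ is empty while row $i+1$ is not, and $\K_E=\pi_i\K_{s_iE}$ by Theorem~\ref{thm:known}(ii). By induction, if $H_d$ occurs in $\K_{s_iE}$, then $d$ vanishes on the empty rows of $s_iE$. In particular $d_{i+1}=0$, so $\pi_iH_d=H_{s_id}$ by \eqref{eq:pih}. The vector $s_id$ vanishes on the empty rows of $E$.
\end{proof}

The second restriction is a lower bound on norms. Ordering weights by their length is familiar from van der Kallen's work on excellent filtrations \cite{vdK89}. Here we need the bound to survive a shift by $\eps_t$, which will account for the last cell.

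\begin{proposition}\label{prop:norm}
Let $1\leq t\leq n$, and let $E$ be a southwest diagram in rows $1,\dots,t$, with row weight $a\in\comp_n$. Then every monomial $x^d$ of $\K_E\Delta$ satisfies
\[
\norm{d+\eps_t}\geq\norm{a+\eps_t}.
\]
\end{proposition}

\begin{proof}
We induct on the sum of the row indices of the cells of $E$, for all $t$ at once. If $E$ is empty, then the entries of $d$ sum to $0$. So $d+\eps_t$ is a nonzero integer vector, and its norm is at least $1=\norm{\eps_t}$. Otherwise, let $C$ be the set of rows occupied in the leftmost nonempty column of $E$.

\textbf{Case 1:} $C=\{1,\dots,m\}$ for some $m$. The cells of this column never move and never block a move. Deleting them leaves a southwest diagram $F$ with $\K_E=x^\omega\K_F$, where $\omega=\eps_1+\dots+\eps_m$. Write $a=b+\omega$ and $d=u+\omega$, so that $b=\rwt(F)$ and $x^u$ occurs in $\K_F\Delta$. The exponents of $\K_F$ dominate $b$, and those of $\Delta$ dominate $0$. Hence $u$ dominates $b$, and $\langle u-b,\omega\rangle\geq0$. By induction,
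\[
\norm{d+\eps_t}^2-\norm{a+\eps_t}^2=\norm{u+\eps_t}^2-\norm{b+\eps_t}^2+2\langle u-b,\omega\rangle\geq0.
\]

\textbf{Case 2:} There is $i\geq1$ with $i\notin C$ and $i+1\in C$. Then $i+1\leq t$, and the southwest condition forces row $i$ of $E$ to be empty. So $\K_E=\pi_i\K_{s_iE}$. By Lemma~\ref{lem:segment}, some $x^u$ with $u\in S_i(d)$ occurs in $\K_{s_iE}\Delta$. If $t>i+1$, then Lemma~\ref{lem:segment}(b) and induction give
\[
\norm{d+\eps_t}\geq\norm{u+\eps_t}\geq\norm{s_ia+\eps_t}=\norm{a+\eps_t}.
\]
If $t=i+1$, then $s_iE$ lies in rows $1,\dots,i$. We may then use the induction hypothesis with $i$ in place of $t$, and Lemma~\ref{lem:segment}(c) gives
\[
\norm{d+\eps_{i+1}}\geq\norm{u+\eps_i}\geq\norm{s_ia+\eps_i}=\norm{a+\eps_{i+1}}.\qedhere
\]
\end{proof}

\section{Key-positive polynomials}\label{sec:main}

The main step toward Theorem~\ref{thm:main} is a linear relation among the key coefficients of a critical diagram.

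\begin{proposition}\label{prop:sum}
Let $D$ be a critical diagram with empty first row, highest nonempty row $n$, pivot row $r$, and row weight $a$. Let $B$ be the set of rearrangements $b\in\comp_n$ of $a$ such that $b_i=a_i$ for $r\leq i\leq n-1$. Then
\[
\sum_{b\in B}[\kappa_b]\K_D=0.
\]
In particular, $[\kappa_b]\K_D<0$ for some $b\in B$.
\end{proposition}

\begin{proof}
Row $r$ is nonempty, so $r\geq2$. Define $\varphi(f)=\sum_{b\in B}[\kappa_b]f$ for $f\in R_n$. This linear functional has three properties.
\begin{enumerate}
\item If $d$ satisfies \eqref{eq:deep}, then $\varphi(x^d)=0$. Indeed, each $b\in B$ has $b_1+\dots+b_{r-1}+b_n=a_1+\dots+a_{r-1}+a_n$. So $b$ does not dominate $d$, and \eqref{eq:tri} applies.
\item If $1\leq i\leq r-2$, then $\varphi\circ\pi_i=\varphi$. This follows from \eqref{eq:pikey}, since $s_iB=B$.
\item If $e\in\comp_n$ and $\norm e\geq\norm a$, then $\varphi(H_e)$ is $1$ when $e\in B$ and $0$ otherwise. This follows from Lemma~\ref{lem:normtri}, since all elements of $B$ have norm $\norm a$.
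\end{enumerate}

By (1) and Proposition~\ref{prop:approx}, we have $\varphi(\K_D)=\varphi(\Psi_r(\K_{D'}))$. It therefore suffices to prove that $\varphi(\Psi_r(H_d))=0$ for each $H_d$ occurring in $\K_{D'}$. Fix such a $d$, and put $e=d+\eps_n$. The diagram $D'$ is southwest, its first row is empty, and its row weight is $a-\eps_n$. Lemma~\ref{lem:emptyrow}, Lemma~\ref{lem:coeff}, and Proposition~\ref{prop:norm} with $t=n$ give
\begin{equation}\label{eq:e}
e_1=0\qquad\text{and}\qquad\norm e\geq\norm a.
\end{equation}

We now compute $\Psi_r(H_d)$. From $h_q[1,n]=\sum_{j=0}^qh_j[1,r]\,h_{q-j}[r+1,n]$ and \eqref{eq:psidef}, we obtain
\[
\Psi_r(h_q[1,n])=h_{q+1}[1,n]-h_{q+1}[1,r]+x_rh_q[1,r]=h_{q+1}[1,n]-h_{q+1}[1,r-1].
\]
Since $\Psi_r$ is $R_{n-1}$-linear and $e_1=0$, it follows that
\[
\Psi_r(H_d)=H_e-J,\qquad\text{where}\qquad J=h_{e_n}[1,r-1]\prod_{i=2}^{n-1}h_{e_i}[1,i].
\]
Let $e^*=(e_2,\dots,e_{r-1},\,e_n,\,e_r,\dots,e_{n-1},\,0)\in\comp_n$, so that
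\[
H_{e^*}=\prod_{i=2}^{r-1}h_{e_i}[1,i-1]\cdot h_{e_n}[1,r-1]\cdot\prod_{i=r}^{n-1}h_{e_i}[1,i].
\]
Apply $\pi_{r-2},\pi_{r-3},\dots,\pi_1$ to this product, in that order. When $\pi_{i-1}$ is applied, every factor other than $h_{e_i}[1,i-1]$ is $s_{i-1}$-invariant, and that factor becomes $h_{e_i}[1,i]$ by \eqref{eq:pih}. Hence $J=\pi_1\cdots\pi_{r-2}H_{e^*}$, where no operator is applied if $r=2$. By (2),
\[
\varphi(\Psi_r(H_d))=\varphi(H_e)-\varphi(H_{e^*}).
\]

Because $e_1=0$, the vector $e^*$ is a rearrangement of $e$, and the two agree in positions $r,\dots,n-1$. So $e^*\in B$ if and only if $e\in B$. Also $\norm{e^*}=\norm e\geq\norm a$ by \eqref{eq:e}. Property (3) now gives $\varphi(H_e)=\varphi(H_{e^*})$, and therefore $\varphi(\K_D)=0$.

Finally, $a\in B$, and $[\kappa_a]\K_D=1$ by \eqref{eq:tri}. So some other coefficient in the sum is negative.
\end{proof}

\begin{example}
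The left and middle diagrams of Figure~\ref{fig:examples} are critical, with $n=3$ and $r=2$. For the left diagram, $B=\{011,110\}$ and
\[
\K_D=x_2x_3+x_1x_3+x_2^2+x_1x_2+x_1^2=\kappa_{011}+\kappa_{020}-\kappa_{110}.
\]
For the middle diagram, $B=\{012,210\}$ and
\[
\K_D=x_2x_3^2+x_1x_3^2+x_1x_2x_3+x_1x_2^2=\kappa_{012}-\kappa_{021}+\kappa_{120}-\kappa_{210}.
\]
In both cases the coefficients indexed by $B$ are $1$ and $-1$.
\end{example}

We can now prove the first two theorems.

\begin{restated}[Theorem~\ref{thm:main}]
Let $D$ be a diagram whose first row is empty. Then $\K_D$ is key-positive if and only if $D$ is southwest.
\end{restated}

\begin{proof}
(Proof of $\Rightarrow$) Suppose that $\K_D$ is key-positive and that $D$ is not southwest. Repeatedly deleting the last cell gives a sequence $D,D',D'',\dots$ that ends with the empty diagram, which is southwest. So some term $E$ of the sequence is critical, and its first row is empty. The polynomial $\K_E$ is key-positive by Lemma~\ref{lem:hereditary}(i), contradicting Proposition~\ref{prop:sum}.

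(Proof of $\Leftarrow$) This is Assaf's result, Theorem~\ref{thm:known}(i).
\end{proof}

\begin{restated}[Theorem~\ref{thm:above}]
If $\K_D$ is key-positive and row $p$ of $D$ is empty, then the cells of $D$ above row $p$ form a southwest diagram.
\end{restated}

\begin{proof}
We may assume that $D$ has a cell above row $p$. Apply Lemma~\ref{lem:hereditary}(ii) a total of $p-1$ times. The resulting diagram is a translate of the part of $D$ above row $p$. Its first row is empty and its Kohnert polynomial is key-positive, so it is southwest by Theorem~\ref{thm:main}.
\end{proof}

\section{Diagrams that meet the first row}\label{sec:sharp}

We next show that the hypothesis on the first row is needed.

\begin{restated}[Theorem~\ref{thm:sharp}]
The following hold.
\begin{itemize}
\item[(a)] There is a diagram $D$ with exactly one cell in its first row such that $\K_D$ is key-positive but is not the Kohnert polynomial of any southwest diagram.
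\item[(b)] Every diagram can be extended, by adjoining columns on its left, to a diagram whose Kohnert polynomial is key-positive.
\end{itemize}
\end{restated}

\begin{proof}
For (a), take the right diagram $D=\{(1,1),(2,2),(3,3),(2,4)\}$ of Figure~\ref{fig:examples}. We record a diagram with one cell in each column by the sequence of its row indices. By Lemma~\ref{lem:last} with $s=1$, the set $\PP(D)$ consists of the sequences $(1,i,j,l)$ with $i\leq2$, $j\leq3$, and $l\leq\min(i,j)$. Hence
\begin{align*}
\K_D&=x_1^2(x_1+x_2)(x_1+x_2+x_3)+x_1x_2^2(x_2+x_3)\\
&=(x_1x_2^2x_3+x_1^2x_2x_3)+(x_1^3x_3+x_1^3x_2)+(x_1x_2^3+x_1^2x_2^2+x_1^3x_2)+x_1^4\\
&=\kappa_{121}+\kappa_{301}+\kappa_{130}+\kappa_{400}.
\end{align*}

Suppose that $\K_E=\K_D$ with $E$ southwest. The exponent that is least in dominance order gives $\rwt(E)=(1,2,1)$. Since $x_1^4$ occurs, the four cells of $E$ lie in different columns. The southwest condition then forces $E$ to be the diagram with sequence $(1,2,2,3)$, up to empty columns. But $\PP(E)$ contains both $(1,2,2,1)$ and $(1,2,1,2)$, whereas $x_1^2x_2^2$ has coefficient $1$ in $\K_D$. This is a contradiction.

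For (b), let $D$ lie in rows $1,\dots,n$ and have $m$ nonempty columns. For each $1\leq j<n$, adjoin on the left $m$ columns that occupy exactly rows $1,\dots,j$. The new cells never move and never block a move, so the new Kohnert polynomial is
\[
x_1^{m(n-1)}x_2^{m(n-2)}\cdots x_{n-1}^m\,\K_D.
\]
Each variable has degree at most $m$ in $\K_D$. Thus every monomial of this product has a weakly decreasing exponent, and so it is itself a key polynomial.
\end{proof}

\section{Applications to Rothe and northeast diagrams}\label{sec:apps}

We first determine how much of a diagram can be recovered from a key-positive Kohnert polynomial.

\begin{restated}[Theorem~\ref{thm:equal}]
Let $D$ have empty first row, and let $E$ be southwest. Then $\K_D=\K_E$ if and only if $D$ is southwest and $D$ and $E$ have the same multiset of nonempty columns.
\end{restated}

\begin{proof}
Let $\chi_F$ be the character of the flagged Schur module of a diagram $F$, also known as the dual character of its flagged Weyl module. The module is spanned by products of minors, with one factor for each column. So $\chi_F$ depends only on the multiset of nonempty columns of $F$. The Newton polytope of $\chi_F$ is called the Schubitope of $F$. Hafner, M\'esz\'aros, Setiabrata, and St.~Dizier proved that two diagrams have the same Schubitope if and only if they differ by a permutation of columns \cite[Theorem 1.4]{HMSS}.

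(Proof of $\Rightarrow$) If $\K_D=\K_E$, then $\K_D$ is key-positive, and $D$ is southwest by Theorem~\ref{thm:main}. Theorem~\ref{thm:known}(ii) gives $\chi_D=\chi_E$. So the Schubitopes agree, and hence so do the multisets of nonempty columns.

(Proof of $\Leftarrow$) By Theorem~\ref{thm:known}(ii), we have $\K_D=\chi_D=\chi_E=\K_E$.
\end{proof}

The Rothe diagram $\{(i,w_j):i<j,\ w_i>w_j\}$ of a permutation $w$ is southwest, and its Kohnert polynomial is the Schubert polynomial $\mathfrak{S}_w$ \cite{W99,A22}. This gives the following corollary. For southwest diagrams, the question of when $\K_D$ is a single key polynomial was already answered in \cite{A21}.

\begin{corollary}
Let $D$ be a diagram with empty first row.
\begin{itemize}
\item[(a)] $\K_D=\mathfrak{S}_w$ if and only if $D$ is southwest and is a column permutation of the Rothe diagram of $w$.
\item[(b)] $\K_D$ is a key polynomial if and only if $D$ is southwest and its columns, viewed as sets of rows, form a chain under inclusion.
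\item[(c)] If $D$ is not southwest, then $\K_D$ is not a nonnegative sum of Schubert polynomials. Nor is it the character of a disjoint union of Demazure crystals, or of a module filtered by Demazure modules.
\end{itemize}
\end{corollary}

\begin{proof}
Parts (a) and (b) are Theorem~\ref{thm:equal}, with $E$ a Rothe diagram or a left-justified diagram. Each property in (c) implies key-positivity, so (c) follows from Theorem~\ref{thm:main}.
\end{proof}

We close by returning to the diagrams of \cite{BCHHMMS26}.

\begin{corollary}
Let $D$ be a northeast diagram with empty first row whose nonempty columns are consecutive. Then $\K_D$ is key-positive if and only if each nonempty row of $D$ is an interval and both endpoints of these intervals weakly increase from bottom to top. In that case, $\K_D$ is a flagged skew Schur polynomial.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:main}, for the first assertion we must show that $D$ is southwest if and only if it has the stated form.

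(Proof of $\Rightarrow$) Let $(r,c_1),(r,c_3)\in D$ and $c_1<c_2<c_3$, and choose a cell $(r',c_2)\in D$. If $r'<r$, then $(r,c_2)\in D$ by the northeast condition. If $r'>r$, then $(r,c_2)\in D$ by the southwest condition. So the rows are intervals. A higher row cannot begin further left than a lower row, by the southwest condition. It cannot end further left, by the northeast condition.

(Proof of $\Leftarrow$) Let $(r_2,c_1),(r_1,c_2)\in D$ with $r_1<r_2$ and $c_1<c_2$. Row $r_1$ is an interval that begins weakly to the left of $c_1$ and contains $c_2$, so $(r_1,c_1)\in D$.

For the last assertion, encode $T\in\PP(D)$ by writing in each cell $(i,c)\in D$ the row occupied by the $i$-cell of column $c$ in $T$. The tableau criterion of \cite[Section 2]{BCHHMMS26} says that this identifies $\PP(D)$ with the fillings of $D$ by positive integers that strictly increase up each column, weakly decrease from left to right along each row, and have entries at most $i$ in row $i$. After a rotation by $180^\circ$, these are the semistandard tableaux of a skew shape with increasing upper bounds on the rows.
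\end{proof}

\begin{thebibliography}{99}

\bibitem{AABE23} S.~Armon, S.~Assaf, G.~Bowling, and H.~Ehrhard, \emph{Kohnert's rule for flagged Schur modules}, J. Algebra \textbf{617} (2023), 352--381.

\bibitem{A22} S.~Assaf, \emph{A bijective proof of Kohnert's rule for Schubert polynomials}, Comb. Theory \textbf{2} (2022), no.~1, Paper No.~5.

\bibitem{A21} S.~Assaf, \emph{Demazure crystals for Kohnert polynomials}, Trans. Amer. Math. Soc. \textbf{375} (2022), 2147--2186.

\bibitem{AS22} S.~Assaf and D.~Searles, \emph{Kohnert polynomials}, Exp. Math. \textbf{31} (2022), 93--119. Quoted from arXiv:1711.09498.

\bibitem{BCHHMMS26} A.~Bingham, B.~A.~Castellano, K.~P.~Hadaway, R.~Hodges, Y.~Ma, A.~Moon, and K.~Salois, \emph{Kohnert posets and polynomials of northeast diagrams}, Electron. J. Combin. \textbf{33} (2026), no.~3, Paper No.~P3.3.

\bibitem{E23} H.~Ehrhard, \emph{Complete flagged homogeneous polynomials}, arXiv:2305.03241.

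\bibitem{FL09} A.~M.~Fu and A.~Lascoux, \emph{Non-symmetric Cauchy kernels for the classical groups}, J. Combin. Theory Ser. A \textbf{116} (2009), 903--917.

\bibitem{HMSS} E.~S.~Hafner, K.~M\'esz\'aros, L.~Setiabrata, and A.~St.~Dizier, \emph{M-convexity of Grothendieck polynomials via bubbling}, arXiv:2306.08597.

\bibitem{vdK89} W.~van der Kallen, \emph{Longest weight vectors and excellent filtrations}, Math. Z. \textbf{201} (1989), 19--31.

\bibitem{K91} A.~Kohnert, \emph{Weintrauben, Polynome, Tableaux}, Bayreuth. Math. Schr. \textbf{38} (1991), 1--97.

\bibitem{LS90} A.~Lascoux and M.-P.~Sch\"utzenberger, \emph{Keys \& standard bases}, Invariant Theory and Tableaux, IMA Vol. Math. Appl., vol.~19, Springer, 1990, 125--144.

\bibitem{M98} P.~Magyar, \emph{Schubert polynomials and Bott--Samelson varieties}, Comment. Math. Helv. \textbf{73} (1998), 603--636.

\bibitem{RS95} V.~Reiner and M.~Shimozono, \emph{Key polynomials and a flagged Littlewood--Richardson rule}, J. Combin. Theory Ser. A \textbf{70} (1995), 107--143.

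\bibitem{W99} R.~Winkel, \emph{Diagram rules for the generation of Schubert polynomials}, J. Combin. Theory Ser. A \textbf{86} (1999), 14--48.

\end{thebibliography}

\end{document}
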